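\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bd}{\partial}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Lagrangian framings and knotted Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Fintushel--Stern invariant $\lambda(T)$ of a nullhomologous
Lagrangian torus is a smooth isotopy invariant in every closed symplectic
$4$--manifold, and that it is not always a diffeomorphism invariant. We remove
the hypotheses on $b^+$ and on vanishing cycles from the theorem of Fintushel
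and Stern on Lagrangian tori in knot surgery manifolds. We also show that a
smooth surface of degree $d$ in $\CP^3$, with the Fubini--Study form, contains a
torus with $\lambda\ne0$ exactly when $d\ge5$. In that range every value of
$\lambda$ is taken by a topologically unknotted Lagrangian torus.
\end{abstract}
\maketitle

\section{Introduction}

This paper studies smooth knotting of Lagrangian tori in closed symplectic
$4$--manifolds. Two tori are called \emph{equivalent} if a diffeomorphism of the
ambient manifold takes one to the other. In $\CP^2$ and $S^2\times S^2$ all
Lagrangian tori are isotopic \cite{DGI}. Vidussi \cite{V} found the first
homologous tori which are not, in the manifold obtained from the K3 surface by
knot surgery with the trefoil.

Fintushel and Stern \cite{FS} then attached an integer $\lambda(T)\ge0$ to each
nullhomologous Lagrangian torus. It measures the difference between the
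Lagrangian and the nullhomologous framings. They proved that it is a
diffeomorphism invariant for certain tori in a knot surgery manifold $X_K$,
provided that $b^+(X)>1$ and that the torus used for the surgery has a vanishing
cycle. This gave infinite families of inequivalent tori. Vidussi reports that
they also treated $E(1)_K$. Auckly \cite{Au} distinguished related tori by the
fundamental groups of their complements, as did Etg\"u, McKinnon and Park
\cite{EMP} in $E(1)_K$, under a condition on the Alexander polynomial. In the
other direction, Eliashberg and Polterovich \cite{EP} used Luttinger surgery to
prove that $\lambda=0$ in $\mathbf C^2$. Ho and Li \cite{HL} extended this to
rational and ruled surfaces and to the K3 surface.

We also use Luttinger surgery. Every Luttinger surgery on $T$ is symplectic, so
its Seiberg--Witten invariant at the canonical class is $\pm1$. This number is a
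linear function of the surgery curve, so the function must vanish on the
Lagrangian framing. Thus gauge theory finds the framing for an arbitrary
Lagrangian torus, and no computation of the remaining invariants is needed.

Our first result is the main theorem of \cite{FS} without its hypotheses on $b^+$
and on vanishing cycles.

\begin{thm}\label{A}
Let $K\subset S^3$ be a nontrivial fibered knot.

{\rm(a)} If $X$ is any closed symplectic $4$--manifold with an embedded
symplectic torus of square $0$, then $X_K$ contains infinitely many pairwise
inequivalent nullhomologous Lagrangian tori.

{\rm(b)} Let $X$ be the symplectic sum of any two closed symplectic
$4$--manifolds along tori of square $0$, and let $R\in H_2(X_K)$ be the rim class
of Section~\ref{ess}. If $R$ has infinite order, for example if it is primitive,
then every multiple of $R$ is represented by infinitely many pairwise
inequivalent Lagrangian tori.
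\end{thm}

The same phenomenon occurs in the most familiar algebraic surfaces, which have no
symplectic torus of square $0$ to start from. We know of no earlier smoothly
knotted Lagrangian tori in these surfaces.

\begin{thm}\label{B}
Let $X_d\subset\CP^3$ be a smooth surface of degree $d$ with the Fubini--Study
form. If $d\ge5$, then for each integer $n\ge0$ there is a nullhomologous
Lagrangian torus $T_n\subset X_d$ with $\lambda(T_n)=n$. These tori are pairwise
inequivalent, but each is topologically isotopic to an unknotted torus in a ball.
\end{thm}

The range of degrees is optimal for $\lambda$, since $\lambda$ vanishes for
$d\le4$ by \cite[Theorem 1.4]{HL}. Topologically unknotted and smoothly knotted
tori, without the Lagrangian condition, were constructed in \cite{HS}.

Finally we settle the extent to which $\lambda$ is a smooth invariant.

\begin{thm}\label{C}
Let $(X,\omega)$ be a closed symplectic $4$--manifold.

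{\rm(a)} If a diffeomorphism isotopic to the identity takes one Lagrangian torus
to another, it preserves their Lagrangian framings. In particular $\lambda$ is a
smooth isotopy invariant.

{\rm(b)} On each equivalence class of nullhomologous Lagrangian tori, $\lambda$
takes finitely many values. If $b^+(X)>1$ and the Seiberg--Witten invariant is
supported on the canonical spin$^c$ structure and its conjugate, then $\lambda$
is invariant under all orientation-preserving diffeomorphisms.

{\rm(c)} There is a simply connected $(X,\omega)$ with an orientation-preserving
diffeomorphism that exchanges two nullhomologous Lagrangian tori with different
values of $\lambda$.
\end{thm}

Part (b) answers the question left open in \cite[Section 6]{FS}; see
Section~\ref{disc}.

\section{Seiberg--Witten invariants of torus fillings}

We collect the results from gauge theory that we shall use. For a closed oriented
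$4$--manifold $X$ with $b^+>1$, the invariant $\SW_X$ is a finitely supported
integer function on spin$^c$ structures. When $b^+=1$ we choose a component of
the positive cone and compute in the corresponding chamber for large
perturbations. For a symplectic manifold the convention is that the component
containing $[\omega]$ gives Taubes's chamber. The canonical spin$^c$ structure is
written $\fs_\omega$. Its conjugate is $\fs_{-\omega}$.

\begin{thm}[Taubes \cite{T1}; see also \cite{LL} for $b^+=1$]\label{taubes}
For a closed symplectic $4$--manifold, $\SW_X(\fs_\omega)=\pm1$. If
$\SW_X(\fs_\omega+e)\ne0$ with $e\in H^2(X;\Z)$, then $e\cdot[\omega]\ge0$, and
equality forces $e=0$.
\end{thm}

Let $M$ be a compact oriented $4$--manifold with boundary $T^3$. For a primitive
class $c\in H_1(\bd M)$, let $M(c)$ be the result of attaching $T^2\times D^2$ so
that $\bd D^2$ represents $c$. Suppose that $b^+(M)\ge1$, and fix $A\in H_2(M)$
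with $A^2>0$. This class selects a chamber for each filling with $b^+=1$.

\begin{thm}[Morgan--Mrowka--Szab\'o \cite{MMS}; see also
{\cite[Main Result 2]{Ge}}]\label{mms}
Let $\fs$ be a spin$^c$ structure on $M$ with $c_1(\fs)|_{\bd M}=0$. There is a
homomorphism $\Phi_\fs\colon H_1(\bd M)\to\Z$ such that, for every primitive $c$,
\[
 \Phi_\fs(c)=\pm\sum_{\fs'|_M=\fs}\SW_{M(c)}(\fs').
\]
\end{thm}

The signs come from homology orientations and will not matter. Since
$H^2(M(c),M)\cong\Z$, the structures $\fs'$ in the sum differ by multiples of the
class dual to the core torus.

\begin{lem}[{\cite[Lemma 5.1]{FS1}}]\label{sphere}
If $b^+(X)>1$ and $X$ contains an embedded sphere of square $0$ whose homology
class has infinite order, then $\SW_X=0$.
\end{lem}

\section{The Lagrangian framing}

Let $T$ be a Lagrangian torus in a closed symplectic $4$--manifold $(X,\omega)$.
Write $M$ for its exterior and $\mu\in H_1(\bd M)$ for its meridian, so that
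$X=M(\mu)$. A neighborhood of $T$ is foliated by parallel Lagrangian tori.
Pushing $x\in H_1(T)$ onto one of them gives a class $x^+\in H_1(\bd M)$. These
classes form a subgroup $\Lambda$ with $H_1(\bd M)=\Z\mu\oplus\Lambda$, which we
call the \emph{Lagrangian framing}.

\begin{defn}
Suppose that $T$ bounds an integral $3$--chain $W$. If $x\in H_1(T)$ has finite
order in $H_1(X)$, the intersection number $L(x)=x^+\cdot W$ does not depend on
$W$. Let $\lambda(T)\ge0$ generate the group of these numbers.
\end{defn}

When $H_1(T)\to H_1(X)$ is zero, $L$ is the linking class of \cite{EP} and
$\lambda(T)$ is the invariant of \cite{FS}.

The image of $H_2(M)$ in $H_2(X)$ is $[T]^\perp$, and $\omega$ vanishes on $T$.
So we may take $A\in H_2(M)$ close to a positive multiple of the dual of
$[\omega]$. Then $A^2>0$ and $\omega(A)>0$. Also $c_1(X)$ vanishes near $T$. Thus
Theorem~\ref{mms} applies to $\fs=\fs_\omega|_M$.

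\begin{prop}\label{kernel}
For $\fs=\fs_\omega|_M$ we have $\Phi_\fs(\mu)=\pm1$ and $\ker\Phi_\fs=\Lambda$.
\end{prop}

\begin{proof}
For $y\in\Lambda$, the filling $M(\mu+y)$ is a Luttinger surgery. It has a
symplectic form $\omega_y$ which equals $\omega$ on $M$ and for which the core is
Lagrangian \cite[Section 2.1]{ADK}. Since $\omega_y(A)>0$, any chamber selected
by $A$ is Taubes's chamber. The extensions of $\fs$ are the structures
$\fs_{\omega_y}+e$ with $e$ a multiple of the dual of the core. All of these have
$e\cdot[\omega_y]=0$. By Theorem~\ref{taubes} only $e=0$ contributes, and
$\Phi_\fs(\mu+y)=\pm1$.

Replacing $y$ by $ky$ gives $\Phi_\fs(\mu)+k\Phi_\fs(y)=\pm1$ for all $k\in\Z$.
Hence $\Phi_\fs(y)=0$ and $\Phi_\fs(\mu)=\pm1$.
\end{proof}

\begin{thm}\label{framing}
Let $T$ be Lagrangian for two symplectic forms $\omega,\omega'$ which induce the
same orientation and have $\fs_\omega=\fs_{\omega'}$. If $b^+(M)=1$, assume also
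that $[\omega]\cdot[\omega']>0$. Then the two Lagrangian framings of $T$ agree.
\end{thm}

\begin{proof}
If $b^+(M)>1$, no filling needs a chamber. If $b^+(M)=1$, the same class $A$
serves for both forms. In either case both framings equal $\ker\Phi_\fs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}{\rm(a)} and {\rm(b)}]
Suppose that $f(T)=T'$ with $T,T'$ Lagrangian. Then $T$ is also Lagrangian for
$\omega'=\pm f^*\omega$, and $f$ carries its $\omega'$--framing to the Lagrangian
framing of $T'$. If $f$ is isotopic to the identity, then $f^*\omega$ has the
same class and the same spin$^c$ structure as $\omega$. Theorem~\ref{framing}
gives (a).

For (b) we may assume that $f$ preserves orientation, since an equivalence class
is a union of at most two classes under such diffeomorphisms. Here
$b^+(M)=b^+(X)$. If this number is $1$, choose the sign of $\omega'$ so that
$[\omega]\cdot[\omega']>0$. By Theorem~\ref{framing}, $\lambda(T')$ depends only
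on $T$ and $\fs_{\omega'}$. If $b^+>1$, then $\fs_{\omega'}$ lies in the finite
support of $\SW_X$. This proves both assertions of (b) in that case.

Suppose that $b^+=1$. If $X$ is rational or ruled (blowups included), then
$\lambda=0$ by \cite[Theorem 1.4]{HL}. Otherwise let $E_1,\dots,E_r$ be the
exceptional classes of $\omega$. By \cite{Li}, those of $\omega'$ are the same up
to sign. So the canonical class of $\omega'$ is $\kappa'=\kappa'_0+\sum\pm E_i$,
where $\kappa_0'$ comes from the minimal model. By \cite{Liu}, $\kappa_0'$ lies
in the closure of the component of the positive cone containing $[\omega']$ and
$[\omega]$. Theorem~\ref{taubes} gives
$\kappa'\cdot[\omega]\le\kappa\cdot[\omega]$, where $\kappa$ is the canonical
class of $\omega$. So $\kappa_0'\cdot[\omega]$ is bounded independently of $f$,
which confines $\kappa'_0$ to a compact part of the closed cone. Again only
finitely many $\fs_{\omega'}$ occur.
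\end{proof}

\section{Nullhomologous tori in knot surgery manifolds}\label{knot}

All of our examples come from curves on surfaces, and we use the following
elementary fact throughout.

\begin{lem}\label{curves}
Let $\Sigma$ be a compact connected oriented surface.

{\rm(i)} A path joining two different boundary circles is homologous, relative to
its endpoints, to an embedded arc.

{\rm(ii)} If $e$ is a simple closed curve and $y\in H_1(\Sigma)$ has
$y\cdot e=\pm1$, then $y$ is represented by a simple closed curve meeting $e$
transversely in one point.
\end{lem}

\begin{proof}
Start with any embedded arc having the given endpoints. Sliding the first
boundary circle around a simple loop $z$ changes its class by $\pm z$ plus a
multiple of that circle, with either sign available. Twists about the circle
correct the multiple. Simple loops generate $H_1(\Sigma)$, so (i) follows. For
(ii), cut along $e$ and apply (i).
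\end{proof}

Let $Y$ be an oriented $3$--manifold with a closed nowhere zero $1$--form $\phi$
defining a fibration over the circle. Choose a closed $2$--form $\eta$ with
$\phi\wedge\eta>0$. Then $dt\wedge\phi+\eta$ is Thurston's symplectic form on
$S^1\times Y$. For a curve $m$ transverse to the fibers, $S^1\times m$ is
symplectic. For a simple closed curve $\gamma$ in a fiber,
$T_\gamma=S^1\times\gamma$ is Lagrangian. Its Lagrangian framing is spanned by
the circle factor and the pushoff $\gamma^+$ of $\gamma$ in the fiber.

Let $M_K$ be $0$--surgery on the fibered knot $K$, and let $m$ be the core of the
surgery. The manifold $X_K$ is the symplectic sum of $X$ and $S^1\times M_K$
along the given torus and $S^1\times m$ \cite{FS2,Go}. Any gluing is allowed. Let
$\Sigma_0$ be a fiber of the knot exterior, of genus $g\ge1$.

\begin{proof}[Proof of Theorem~\ref{A}{\rm(a)}]
We use the tori of \cite{V,FS}. A simple closed curve $\gamma\subset\Sigma_0$
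bounds a surface $G$ in the knot exterior, so $T_\gamma$ bounds $S^1\times G$ in
$X_K$. A pushoff of the circle factor misses this chain, and $\gamma^+$ meets it
$\pm\mathrm{lk}(\gamma,\gamma^+)$ times. Hence
$\lambda(T_\gamma)=|\mathrm{lk}(\gamma,\gamma^+)|$.

As observed in \cite{FS}, this quadratic form in $[\gamma]$ is not zero.
Otherwise the Seifert matrix $V$ would be skew, and
$1=\det(V-V^T)=2^{2g}\det V$. A nonzero quadratic form on $\Z^{2g}$ is unbounded
on primitive vectors, and these are represented by simple closed curves. So
$\lambda(T_\gamma)$ is unbounded, and Theorem~\ref{C}(b) finishes the proof.
\end{proof}

\section{Nullhomologous tori in projective hypersurfaces}

We now prove Theorem~\ref{B}. Fix $d\ge5$. By Moser's argument all smooth
surfaces of degree $d$ are symplectomorphic, so we may work with one that is
close to a projected elliptic scroll. The tori will be rim tori of the double
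curve. Their classes will be sums of two terms, which bound on opposite sides of
a separating $3$--manifold.

\subsection*{The scroll}
Let $B$ be an elliptic curve and $\mathcal E$ a semistable bundle on $B$ of rank
$2$ and degree $d$. For $x,y\in B$ the bundle $\mathcal E(-x-y)$ is semistable of
positive degree, so its $H^1$ vanishes. Thus $S=\mathbf P(\mathcal E)$ embeds in
$\CP^{d-1}$ as a scroll of degree $d$, and each divisor $x+y$ spans a projective
$3$--space $P_{x+y}$. For $x\ne y$ this is the span of two skew rulings. For
$x=y$, the tangent planes of $S$ along the ruling run once through the pencil of
planes in $P_{2x}$ that contain it.

Let $\nu\colon S\to S_0\subset\CP^3$ be a general projection. By the General
Projection Theorem \cite[Theorem 2.5]{CF}, $\nu$ is the normalization of a
surface $S_0=\{f=0\}$ of degree $d$ which is singular along a curve $C$. The
local equation is $xy=0$ at a general point of $C$. At finitely many triple
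points it is $xyz=0$, and at finitely many pinch points it is $x^2=y^2z$.

Put $D=\nu^{-1}(C)$, a nodal curve, and let $H$ be the hyperplane class. By
adjunction $K_S=(d-4)H-D$, so $D$ meets each ruling $d-2$ times. Since $H^2=d$,
$H\cdot K_S=-d$ and $K_S^2=c_2(S)=0$, the number of pinch points is
\[
 c_2(\nu^*T\CP^3-TS)=6H^2+4H\cdot K_S+K_S^2-c_2(S)=2d .
\]

Let $\Gamma\subset S\times S$ be the closure of the set of pairs $(p,q)$ with
$p\ne q$ and $\nu(p)=\nu(q)$. The local models show that $\Gamma$ is a smooth
curve and that the first projection makes it the normalization of $D$. The
involution $\iota(p,q)=(q,p)$ has one fixed point for each pinch point, and
$\Gamma/\iota$ is the normalization of $C$. The ruling gives two maps
$p_1,p_2\colon\Gamma\to B$ with $p_2=p_1\iota$.

\begin{lem}\label{lef}
The curve $\Gamma$ is connected, and
$(p_1,p_2)_*\colon H_1(\Gamma)\to H_1(B\times B)$ is onto.
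\end{lem}

\begin{proof}
For the center of projection to meet a given $P_{x+y}$ in a line is a condition
of codimension at least $4$. So a general center meets every $P_{x+y}$ in at most
a point. If $(p,q)\in\Gamma$ lies over $(x,y)$, then this point lies on the line
$pq$, or on the tangent plane at $p$ if $p=q$. By the description of $P_{x+y}$ it
determines $(p,q)$. Hence $\Gamma$ maps homeomorphically onto a curve
$\Gamma'\subset B\times B$. This curve is symmetric and has degree $d-2$ over
each factor. As $\nu$ embeds each ruling, $\Gamma'$ meets the diagonal in exactly
$2d$ points.

An effective divisor on an abelian surface is either ample or a disjoint union of
translates of an elliptic subgroup. In the second case symmetry would make this
subgroup the diagonal or the antidiagonal. Then $\Gamma'$ would consist of $d-2$
translates and would meet the diagonal in $0$ or $4(d-2)$ points. Neither number
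is $2d$ when $d\ge5$. So $\Gamma'$ is ample, and the Lefschetz hyperplane theorem
applies.
\end{proof}

\subsection*{The tori}
Let $g$ be a general form of degree $d$, and let $X=\{f+tg=0\}$ with $t\ne0$
small. Call the triple points, the pinch points and the zeros of $g$ on $C$
\emph{special}. Let $U$ be a regular neighborhood of $C$ in $\CP^3$, made of
small balls about the special points and a thin tube about the rest of $C$. Then
\[
 X=X'\cup_V X'',\qquad X''=X\cap U,\qquad
 X'\cong S\sm\nu^{-1}(\operatorname{int}U).
\]
Here $V$ is the boundary of a regular neighborhood of $D$ in $S$. Let
$r\colon V\to D$ be the projection, which is onto on fundamental groups.

Remove from $\Gamma$ small discs about the points over the special points. This
leaves a connected $\iota$--invariant surface $\Sigma$, which we regard as lying
in $D$. The pulled back Fubini--Study form is symplectic near $\Sigma$, and the
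normal bundle is trivial. So a neighborhood of $\Sigma$ is symplectically a
product $D^2\times\Sigma$. For a simple closed curve $\gamma\subset\Sigma$ and a
small circle about $0\in D^2$, the torus $S^1\times\gamma\subset S\sm D$ is
Lagrangian. Changing the radius gives a Lagrangian pushoff.

Symplectic parallel transport in the pencil $f+tg$ embeds any given compact part
of $S\sm D$ symplectically in $X$, once $t$ is small. We obtain Lagrangian tori
$T_\gamma\subset X$. For topological purposes we may, by uniqueness of tubular
neighborhoods, identify $S^1\times\Sigma$ with the part of $V$ over $\Sigma$.
Then $T_\gamma\subset V$, and its Lagrangian pushoff lies in a collar of $V$.

Any class $\alpha\in H^1(D;\Z)$ is represented by a map to the circle that is
constant on $D\sm\Sigma$, whose components are contractible. A regular level is a
multicurve $b\subset\Sigma$ with $b\cdot y=\pm\alpha(y)$ for $y\in H_1(\Sigma)$.
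The surface $S^1\times b$ is dual to $r^*\alpha$ in $V$. It therefore bounds on
any side of $V$ over which $r^*\alpha$ extends. We apply this twice.

First fix a primitive class $u\in H^1(B;\Z)$ and pull it back to $S$. This gives
a multicurve $b_1$ with $b_1\cdot y=\pm u(p_1y)$ such that $S^1\times b_1$ bounds
a chain $W_1$ in $X'$.

Next, by Lemma~\ref{lef}, choose $x\in H_1(\Sigma)$ with $u(p_1x)=1$ and
$u(p_2x)=0$. Intersection with $\nu(x)$ defines a class in $H^1(C)=H^1(U)$. Its
pullback to $D$ gives a multicurve $b_2$, homologous in $\Gamma$ to
$\pm(x+\iota x)$, such that $S^1\times b_2$ bounds a chain $W_2$ in $X''$. We
have
\[
 b_1\cdot b_2=\pm\bigl(u(p_1x)+u(p_2x)\bigr)=\pm1 .
\]

\begin{prop}\label{value}
If $n\ge0$ and the simple closed curve $\gamma$ represents $b_1+nb_2$ in
$H_1(\Sigma)$, then $T_\gamma$ is nullhomologous and $\lambda(T_\gamma)=n$.
\end{prop}

\begin{proof}
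The torus bounds $W_0+W_1+nW_2$, where $W_0$ is a chain in $S^1\times\Sigma$.
Take $W_1$ and $W_2$ to be products in the collar of $V$, and push $T_\gamma$
into $X''$. The pushoff meets only $W_2$. A pushoff of the circle factor can be
chosen to miss $W_2$, and $\gamma^+\cdot W_2=\pm\gamma\cdot b_2=\pm1$. So the
values of $L$ on a basis are $0$ and $\pm n$.
\end{proof}

\subsection*{The complements}
We shall choose $\gamma$ so that the complement of $T_\gamma$ has cyclic
fundamental group.

\begin{lem}\label{match}
There is a simple closed curve $e\subset\Sigma$ such that $\nu(e)$ is
nullhomotopic in $C$, $e\cdot b_1=\pm1$ and $e\cdot b_2=0$.
\end{lem}

\begin{proof}
Call an embedded arc $a$ in $\Gamma/\iota$ \emph{admissible} if it joins two
branch points and misses the others. Its preimage $e_a$ is a simple closed curve
reversed by $\iota$, with nullhomotopic image in $C$. Since $\iota$ preserves
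both the intersection form and the class of $b_2$, we have $e_a\cdot b_2=0$.

Represent $u$ by a closed form and put $w=p_1^*u-p_2^*u$. By Lemma~\ref{lef} its
group of periods is $\Z$. The integer $\ell(a)=|u(p_1e_a)|$ is the absolute value
of the integral of $w$ over either lift of $a$. It suffices to find $a$ with
$\ell(a)=1$, and then to push $e_a$ into $\Sigma$.

Any admissible arc $a$, from $P$ to $P'$ say, belongs to a system of admissible
arcs $a_j$ starting at $P$ with the following properties. They have disjoint
interiors, they reach all branch points, they cut the surface into a disc, and
only $a$ ends at $P'$. To construct one, present the surface as a $(4k+2)$--gon
with opposite sides identified, its two vertices being $P$ and a third branch
point. Join $P$ to the other branch points inside the polygon. Then move the arc
ending at $P'$ onto $a$ by a homeomorphism fixing the branch points. The preimage
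of such a system carries $H_1(\Gamma)$, so $\gcd_j\ell(a_j)=1$.

Choose $a$ with $\ell(a)$ positive and minimal. For $a_j\ne a$ the curves
$e_{a_j}$ and $e_a$ cross once. The half twist about $a$ lifts to the Dehn twist
about $e_a$. So every number $|\ell(a_j)-i\,\ell(a)|$ with $i\in\Z$ is a value of
$\ell$. By minimality $\ell(a)$ divides each $\ell(a_j)$, and $\ell(a)=1$.
\end{proof}

\begin{lem}\label{pi}
The map $\pi_1(X'')\to\pi_1(U)=\pi_1(C)$ is an isomorphism. The map
$\pi_1(V)\to\pi_1(X'')$ is onto and kills the circle factor of
$S^1\times\Sigma$.
\end{lem}

\begin{proof}
In the tube, $X''$ is a bundle of annuli $xy=t$. Call their cores \emph{necks};
the circle factor is homotopic to one. In the balls, $X''$ has the local equation
$xyz=t$, $x^2-y^2z=t$ or $xy=tz$. These pieces have the homotopy type of a torus,
a sphere and a point, and the fundamental group of the first is generated by
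necks. Thus on each piece of $U$, and on each component of an overlap, $X''$ is
connected and its inclusion is onto on $\pi_1$, with kernel normally generated by
necks. By van Kampen's theorem the same holds for $X''\subset U$. Since $C$ is
irreducible, all necks are freely homotopic up to orientation. One of them lies
in a contractible piece, so all are nullhomotopic.

It remains to see that $\pi_1(D)\to\pi_1(C)$ is onto. Take a pinch point as base
point; it has a single preimage in $D$. The group $\pi_1(C)$ is generated by
loops which miss the triple points and loops which pass through one triple point
once. Loops of the first kind lift to loops in $D$. For the second kind, the
incoming and outgoing branches lie on a common sheet of $S_0$. Lift both halves
of the loop starting from the node of $D$ on that sheet. Both lifts end at the
base point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
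By Lemmas~\ref{curves} and~\ref{match}, the class $b_1+nb_2$ is represented by a
simple closed curve $\gamma_n$ meeting $e$ once. Put $T_n=T_{\gamma_n}$, so that
$\lambda(T_n)=n$. The surface $X$ is simply connected and minimal of general
type, so $\SW_X$ is supported on $\fs_{\pm\omega}$ \cite{W}. Its signature is not
zero, so its diffeomorphisms preserve orientation. By Theorem~\ref{C}(b) the
$T_n$ are pairwise inequivalent.

A lift of $e$ to $V$ crosses $T_n$ once. So $V\sm T_n$ is connected, and
$\pi_1(V)$ is generated by $\pi_1(V\sm T_n)$ and this lift. The lift dies in
$\pi_1(X'')$. Hence $\pi_1(V\sm T_n)\to\pi_1(X'')$ is onto by Lemma~\ref{pi}.
Removing $T_n$ from the boundary of $X'$ or $X''$ does not change its fundamental
group. Van Kampen's theorem now shows that $\pi_1(X\sm T_n)$ is a quotient of
$\pi_1(X')$.

The circle factor, a meridian of the irreducible curve $D$, dies in this
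quotient. So $\pi_1(X\sm T_n)$ is a quotient of $\pi_1(S)=\Z^2$. It therefore
equals $H_1(X\sm T_n)$, which is $\Z$ since $T_n$ is nullhomologous.

Sunukjian \cite[Theorem 7.2]{Su} proved that in a closed simply connected
$4$--manifold with $b_2\ge|\mathrm{sign}|+6$, two closed oriented surfaces of the
same genus whose complements have fundamental group $\Z$ are topologically
isotopic. This applies here because $b^+(X)\ge9$ and $b^-(X)\ge44$.
\end{proof}

\section{Essential Lagrangian tori}\label{ess}

Let $X=X_1\#_{F_1=F_2}X_2$. Take parallel copies $m_1,m_2$ of $m$ inside the
surgery solid torus of $M_K$, and let $Y$ be their exterior. As in \cite{FS},
\[
 X_K=(X_1\sm N(F_1))\cup (S^1\times Y)\cup(X_2\sm N(F_2)).
\]
The fiber $\Sigma\supset\Sigma_0$ of $Y$ has two boundary circles $\mu_1,\mu_2$.
The \emph{rim class} is $R=[S^1\times\mu_1]$. It is primitive if both
$H_1(X_i\sm F_i)$ vanish, since an annulus from $m_1$ to $m_2$ then extends to a
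dual surface. Some condition is needed: $R=0$ when $X_2=T^2\times S^2$. The
monodromy $h$ acts on $H_1(\Sigma)=H_1(\Sigma_0)\oplus\Z\mu_1$ as $h_0\oplus1$.

Assume that $R$ has infinite order. It has square $0$ and is orthogonal to
$[\omega]$, so $b^+(X_K)>1$. In view of Theorem~\ref{A}(a), we need only consider
$jR$ with $j\ne0$. For each primitive $x\in H_1(\Sigma_0)$, Lemma~\ref{curves}
gives a simple closed curve $\gamma\subset\Sigma$ in the class $x+j\mu_1$. Then
$[T_\gamma]=jR$. Let $M$ be the exterior of $T_\gamma$, and put
\[
 \mathcal H=\ker\bigl(H_1(\bd M;\Z)\to H_1(M;\Q)\bigr).
\]
We have $\mu\in\mathcal H$ because $[T_\gamma]$ has infinite order. Also
$\gamma^+\in\mathcal H$, because $x$ bounds in the knot exterior and $\mu_1$ has
finite order in $H_1(X_1\sm F_1)$. For primitive $c\in\mathcal H$, the manifold
$M(c)$ has the same $b_1$, Euler number and signature as $X_K$, and so has
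$b^+>1$. It follows that $\Phi_\fs|_{\mathcal H}$ is determined up to sign by $M$
and $\fs$, and that it vanishes for all but finitely many $\fs$. Hence
\[
 \sigma(M)=\sum_{\fs,\fs'}\ \gcd_{c,c'\in\mathcal H}
 \bigl(\Phi_\fs(c)\Phi_{\fs'}(c')-\Phi_\fs(c')\Phi_{\fs'}(c)\bigr)
\]
is a finite invariant of the oriented manifold $M$. The next lemma takes the
place of the vanishing cycle in \cite{FS}.

\begin{lem}\label{sigma}
$\sigma(M)\ge\sum_\fs|\Phi_\fs(\gamma^+)|$.
\end{lem}

\begin{proof}
Let $c_0\in H_1(\bd M)$ be the circle factor. The group $\mathcal H$ is spanned
either by $\mu,\gamma^+$ or by $\mu,\gamma^+,c_0$. We claim that in the second
case $\Phi_\fs(c_0)=0$ for all $\fs$.

Choose an embedded loop $m'\subset Y$, homologous to $m_1$, which meets
$N(\gamma)$ in an arc of $\bd N(\gamma)$. Let $\delta$ be the rest of $m'$. In
$M(c_0)$ the annulus $S^1\times\delta$ is capped off by two discs. The resulting
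sphere is homologous to $S^1\times m'$, and it has square $0$ since $\delta$ can
be pushed off itself. The form $\omega$ is nonzero on $S^1\times m'$ and zero on
$T_\gamma$. So some class in $[T_\gamma]^\perp$, which is represented in $M$,
pairs nontrivially with $S^1\times m'$. The sphere thus has infinite order, and
Lemma~\ref{sphere} proves the claim.

Now take $\fs'=\fs_\omega|_M$. By Proposition~\ref{kernel}, the corresponding
term of $\sigma(M)$ is $|\Phi_\fs(\gamma^+)|$.
\end{proof}

For a closed symplectic manifold $Z$ with $b^+>1$, put
$P_Z=\sum_\fs\SW_Z(\fs)\,\tau^{c_1(\fs)\cdot[\omega]}$, an element of the group
ring $\Z[\R]$. It is not zero, by Theorem~\ref{taubes}. Write $\|P\|$ for the sum
of the absolute values of the coefficients of $P$.

\begin{proof}[Proof of Theorem~\ref{A}{\rm(b)}]
Let $Z$ be the Luttinger surgery $M(\mu+\gamma^+)$. Its core is Lagrangian, so
the exponent of $\tau$ is constant on each sum in Theorem~\ref{mms}. By the
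adjunction inequality, every structure with $\SW_Z\ne0$ occurs in one of these
sums. Linearity and Lemma~\ref{sigma} give
\begin{equation}\label{bound}
 \|P_Z\|\le\sum_\fs|\Phi_\fs(\mu+\gamma^+)|
 \le\sum_\fs|\SW_{X_K}(\fs)|+\sigma(M).
\end{equation}

The manifold $Z$ is obtained from $X_K$ by replacing $Y$ with the mapping torus
$Y'$ of $h'=t_\gamma^{\pm1}h$, where $t_\gamma$ is the Dehn twist
\cite[Section 2.1]{ADK}. The symplectic class is nonzero on both boundary
$3$--tori of $S^1\times Y'$. By the product formula \cite[Theorem 1.1]{T2}, the
Seiberg--Witten series of $Z$ is therefore the product of the relative series of
its three pieces. Since $b_1(Y')\ge2$, the series of $S^1\times Y'$ is, up to a
unit, the Alexander polynomial of $Y'$ with each $y\in H_1(Y')$ replaced by
$2[S^1\times y]$ \cite{MT}.

Normalize $\phi$ so that $\phi(m_1)=1$. Then $S^1\times y$ has area $a\phi(y)$,
where $a$ is the area of $S^1\times m_1$. The substitution
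$y\mapsto z^{\phi(y)}$ turns the Alexander polynomial into $\det(1-zh'_*)/(1-z)$,
up to a unit \cite{Tu}. All this applies equally to $X_K$, which has the same two
outer pieces. Thus for some $b\in\R$,
\begin{equation}\label{glue}
 P_Z\cdot\det(1-\tau^{2a}h_*)=\pm\tau^b\,P_{X_K}\cdot\det(1-\tau^{2a}h'_*).
\end{equation}

We have $\operatorname{tr}h'_*=\operatorname{tr}h_*\pm x\cdot h_0x$, and the
quadratic form $x\cdot h_0x$ is not zero. If it were, polarization would give
$h_0=h_0^{-1}$. Since $\det(1-h_0)=\pm1$, this would force $h_0=-1$ and then
$2^{2g}=1$. So $\operatorname{tr}h'_*$ is unbounded as $x$ varies over primitive
classes.

Multiplication by $P_{X_K}$ is an injective linear map on the finite dimensional
space of real polynomials in $\tau^{2a}$ of degree at most $2g+1$. Hence the
right side of \eqref{glue} has unbounded norm, and so does $P_Z$. By
\eqref{bound}, $\sigma(M)$ is unbounded. The tori $T_\gamma$ thus fall into
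infinitely many classes under orientation-preserving diffeomorphisms, and
therefore under all diffeomorphisms.
\end{proof}

\section{Equivalent Lagrangian tori with different framing invariants}

We prove Theorem~\ref{C}(c). McMullen and Taubes \cite{McT} obtained inequivalent
symplectic forms from different fibrations of one $3$--manifold. We shall find
two fibrations whose fibers contain the same nullhomologous curve and frame it
differently.

Let $P=\{z\in\mathbf C:\frac12\le|1-z^2|\le2\}$. This is a pair of pants, with
outer boundary $A$ and inner boundaries $B_\pm$ around $\pm1$. Put
$Y_2=S^1_\theta\times P$ and $u=\frac1{2\pi}\arg(1-z^2)\colon Y_2\to\R/\Z$. The
only critical points of $u$ form the circle $S^1_\theta\times\{0\}$. The map $u$
has degree $2$ on $A$ and degree $1$ on $B_\pm$, all oriented counterclockwise.
Each component of a regular level is an annulus joining $S^1\times A$ to one of
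the $S^1\times B_\pm$.

Let $Q$ be a sphere with four boundary circles $a,a',b_+,b_-$, and choose
$p\in a$ and $q\in b_+$. Let $h$ be an orientation-preserving diffeomorphism of
$Q$ which exchanges $a$ and $a'$, preserves $b_\pm$, and satisfies $h^2(p)=p$ and
$h(q)=q$. Let $u\colon Y_1\to\R/\Z$ be its mapping torus, with $Q=u^{-1}(0)$. The
orbits of $p$ and $q$ are closed curves $\alpha,\beta$ on two of the boundary
tori. The class in $H^1(Q)$ with values $1,1,-1,-1$ on $a,a',b_+,b_-$ is
$h$--invariant, so it extends to $\psi_1\in H^1(Y_1;\Z)$. Since $\psi_1(b_-)=-1$,
the third boundary torus contains a section $m_0$ with
$\psi_1(m_0)=\psi_1(\alpha)-\psi_1(\beta)$.

Form a closed oriented manifold $Y=Y_1\cup Y_2$, gluing compatibly with $u$.
Identify $\alpha,\beta,m_0$ with the curves $A,B_+,B_-$ at $\theta=0$, and $p$
with $-i$. The regular levels are oriented, so $a,a'$ become circles
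$S^1_\theta$ with one orientation and $b_\pm$ become such circles with the other.
Together with the choice of $m_0$, this shows that $\psi_1$ extends to a class on
$Y$ with value $\pm1$ on $S^1_\theta$.

\begin{lem}\label{gamma}
There is a smooth simple closed curve $\gamma\subset u^{-1}(0)$ which meets $Y_2$
in the segment $\{0\}\times[-i,i]$ and bounds a $2$--chain $G$ disjoint from
$m_0$.
\end{lem}

\begin{proof}
Let $\rho$ be a path in $Q$ from $p$ to $q$, and let $v$ be the half of $\alpha$
from $p$ to $h(p)$. Suspending $\rho$ shows that $v-\beta$ is homologous to the
path $\rho-h(\rho)$ in $Q$. The right half of $\{0\}\times P$ shows that
$v-\beta$ is homologous to the segment from $-i$ to $i$. By Lemma~\ref{curves},
$\rho-h(\rho)$ is homologous in $Q$ to an embedded arc. Let $\gamma$ be the union
of this arc and the segment. All chains used can be kept away from the third
torus.
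\end{proof}

Represent the extension of $\psi_1$ by a closed form $\psi$ equal to
$\pm d\theta$ near the critical circle. Since $\int_\gamma\psi=0$, we can
subtract an exact form, supported away from that circle, so that $\psi$ restricts
to zero on $\gamma$. For small rational $\epsilon>0$ the closed forms
\[
 \phi_\pm=du\pm\epsilon\psi
\]
vanish nowhere and have rational periods. They define two fibrations of $Y$, each
with $\gamma$ in a fiber. Let $n_\pm$ be the intersection numbers of $G$ with the
two fiber pushoffs of $\gamma$.

\begin{lem}\label{twist}
$n_+-n_-=\pm1$.
\end{lem}

\begin{proof}
For $|s|\le\epsilon$, the forms $du+s\psi$ give a section of the conormal bundle
of $\gamma$, pulled back to $\gamma\times[-\epsilon,\epsilon]$. Write $z=x+iy$.
Along $\gamma$ near $z=0$ this section is
\[
 -\frac{y}{\pi(1+y^2)}\,dx\pm s\,d\theta .
\]
It has a transverse zero at $y=s=0$ and no other zero. So the two framings differ
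by one full twist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}{\rm(c)}]
We first choose disjoint embedded loops $m_1,\dots,m_k$, transverse to the levels
of $u$ and missing $m_0$, $\gamma$ and the critical circle, which normally
generate $\pi_1(Y\sm m_0)$. Any path in $Y_1$ can be made transverse after it is
composed with enough copies of $\beta$. So transverse loops generate
$\pi_1(Y_1)$, whose normal closure contains $\pi_1(Y_2)$. The quotient is free of
rank two. We kill it with two loops that cross $Y_2$ from $A$ to $B_\pm$ close to
regular levels and close up transversely in $Y_1$.

We may assume that each $m_j$ meets $Q$. Dragging an intersection point within
$Q$ across $\gamma$ preserves transversality and changes $m_j\cdot G$ by $\pm1$,
with either sign available. So we can arrange that $m_j\cdot G=0$, and then add
tubes to make $G$ disjoint from all the $m_j$. This does not change $n_\pm$. Take
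$\epsilon$ so small that $m_0,\dots,m_k$ are positively transverse to both
fibrations.

Let $Z$ be the sum of $S^1\times Y$ with copies of $E(1)$ along the tori
$S^1\times m_j$, $j\ge1$. Put $F=S^1\times m_0$. The complement of a fiber in
$E(1)$ is simply connected, and hence so is $Z\sm F$. By \cite{Go}, the two
Thurston forms give symplectic forms $\omega_\pm$ on $Z$ inducing the same
orientation. Scale them so that $F$ has the same area for both.

Now form the symplectic sum $X$ of $(Z,\omega_+)$ and $(Z,\omega_-)$ along $F$,
gluing by the identity of $F$ times a reflection of the meridian. Then $X$ is
simply connected. Interchanging the summands is an orientation-preserving
diffeomorphism, and it exchanges the two copies of the Lagrangian torus
$S^1\times\gamma$. Each copy bounds $S^1\times G$. Their invariants are therefore
$|n_+|$ and $|n_-|$, which have different parity by Lemma~\ref{twist}.
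\end{proof}

\section{Discussion}\label{disc}

In \cite[Section 6]{FS}, Fintushel and Stern construct nullhomologous Lagrangian
tori with different $\lambda$ in a simply connected manifold $Z_K$ whose only
basic classes are the canonical class and its negative. They ask whether these
tori are equivalent under orientation-preserving diffeomorphisms. By
Theorem~\ref{C}(b) they are not. It is stated there that the relative
Seiberg--Witten invariants cannot separate these tori, because the surgery along
$\gamma^+$ has the same invariant as $Z_K$. Proposition~\ref{kernel} corrects
this: for that surgery the coefficient of the canonical class is $0$.

Several problems remain. For cubic and quartic surfaces, the vanishing of
$\lambda$ does not by itself show that nullhomologous Lagrangian tori are
unknotted. Theorem~\ref{A}(b) does not cover a rim class which is nonzero and of
finite order. We also do not know which symplectic manifolds of positive Kodaira
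dimension contain a torus with $\lambda\ne0$. Ball quotients, which lie on the
line $c_1^2=3c_2$, seem the natural next case to examine.

\end{document}
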